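\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf 1}
\newcommand{\DD}{\mathscr D}
\newcommand{\YY}{\mathscr Y}
\tikzset{bx/.style={circle,draw,fill=white,inner sep=1pt,minimum size=14pt}}
\newcommand{\dia}[2][0.45]{\begin{tikzpicture}[scale=#1,baseline=-0.6ex,
  thick,font=\scriptsize]#2\end{tikzpicture}}

\begin{document}
\title{Scale invariant transfer matrices by deletion and contraction.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones showed that the quantum $SO(3)$ spin $1$ chain has commuting transfer
matrices which are compatible with the doubling of any spin, and so act on his
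semicontinuous limit. We give a short proof that can be checked by hand. In the
basis suggested by deletion and contraction, his ABC equation is read off from a
$3\times3$ table and reduces to two recurrences for a single sequence of numbers.
The Yang--Baxter equation then follows from three pictures and a count of zeros.
\end{abstract}
\maketitle

\section{Introduction}
One way to compare a spin chain with itself on a finer scale is to embed it in a
longer chain, using an isometry that turns one spin into two. The direct limit of
all such embeddings is the semicontinuous limit of \cite{nogo}. A transfer matrix
has no obvious reason to respect them. For it to do so, one would like to slide
its horizontal string across the vertex that doubles a spin, and the equation
permitting this is what Jones called the ABC equation.

The main result of \cite{J} is that this can be arranged on all scales at once in
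the quantum $SO(3)$ chain, with loop parameter $d=1+\omega+\omega^{-1}$. For
$d\neq3$ there is an explicit family of weights $A(z)$ such that the two-site
transfer matrix with weights $A(z_0),A(z_1)$ extends to a scale invariant one,
$T(z_0,z_1)$, whenever neither $z_i$ is of the form $\pm\omega^n$. Every weight in
the extension is a multiple of some $A(\pm\omega^pz_i)$, and the operators
$T(z,z)$ commute. For $d=3$ there are extensions for open intervals of parameters.
These are statements 2.24, 2.25, 2.28 and 2.29 in the arXiv version of \cite{J},
and we prove all of them. The later sections of \cite{J} concern a weaker notion
of invariance which we do not discuss.

The original proof pairs the ABC equation with six diagrams and solves the
resulting polynomial system. It spreads the solution over a tree by means of a
birational symmetry, whose iterates have to be kept away from their singularities.
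For commutativity it changes basis, recognises the Izergin--Korepin $R$-matrix
(\cite{IK,KMN}), and quotes the Yang--Baxter equation for that matrix. The physics
literature offers another route. The same $R$-matrix describes kinks in the Potts
model (Smirnov \cite{Sm}, Chim and Zamolodchikov \cite{CZ}, see also
\cite{FR,DPT}), and there the ABC equation is the bootstrap equation for two kinks
binding to form a third. On that route one first solves the Yang--Baxter equation,
and relations of ABC type can then be obtained by fusion (\cite{KRS}). Either way,
a cubic identity between diagrams with six boundary points has to be calculated or
imported.

We go in the opposite direction. Using the four-valent vertex of the chromatic
algebra (see Fendley and Krushkal \cite{FK}), the ABC equation takes a few lines
and its solution can be seen without any elimination. The solution reproduces
itself with a shift of index, so the weight on a leaf is found by counting left
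and right turns, and $d=3$ needs no separate equations. The Yang--Baxter equation
says that a certain triangle is invariant under a half turn. The ABC equation and
two elementary properties of the weights make this visible at six values of the
spectral parameter, and the error has degree four. So the triangle never has to be
expanded.

The weights and the identities they satisfy are thus known, and our contribution
is the proof. Counting zeros is a familiar way to establish star-triangle
relations, see for instance \cite{JMO}, and the passage to commuting transfer
matrices is Baxter's (\cite{Ba}). The only outside facts we use are the basic
properties of the $SO(3)$ planar algebra listed at the start of the next section.
As small dividends we get an explicit formula for every weight, fewer excluded
values of $z$ when $d>3$, and commutativity when $d=3$.

\section{Scale invariant transfer matrices for the $SO(3)$ chain.}
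\subsection{Definitions.}\label{defs}
Let $d=4\cos^2(\pi/m)-1$ for an integer $m\geq6$, or let $d\geq3$. Let
$\mathcal Q=(Q_n)$ be the quantum $SO(3)$ planar algebra (\cite{MPS,FK}). The space
$Q_n$ is spanned by planar trivalent graphs with $n$ boundary points, and gluing one
graph to the mirror image of another gives a positive definite inner product. We
normalise the vertex to be $\sqrt{d-1}$ times the spin-doubling isometry $Y$. Then
a closed loop counts $d$, a graph containing a tadpole is zero, a bigon is $d-1$
times a string, and the four elements
\[
\one=\dia{\draw(-1,0) to[out=0,in=90](0,-1);\draw(0,1) to[out=-90,in=180](1,0);}
\qquad
e=\dia{\draw(-1,0) to[out=0,in=-90](0,1);\draw(0,-1) to[out=90,in=180](1,0);}
\qquad
I=\dia{\draw(-1,0)--(-.25,.25)--(0,1) (-.25,.25)--(.25,-.25)
 (0,-1)--(.25,-.25)--(1,0);}
\qquad
H=\dia{\draw(-1,0)--(-.25,-.25)--(0,-1) (-.25,-.25)--(.25,.25)
 (0,1)--(.25,.25)--(1,0);}
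\]
span $Q_4$ and satisfy $I-H=\one-e$. These rules evaluate each closed graph as a
polynomial in $d$, the same polynomial for all $d$ (its flow polynomial at $d+1$).

We call elements of $Q_4$ \emph{boxes} and name their legs by the points of the
compass. Every box is fixed by a half turn. Boxes are multiplied by stacking them
from northwest to southeast, so that $\one$ is the identity and
\begin{equation}\label{mult}
I^2=(d-1)I,\qquad Ie=eI=0,\qquad e^2=de.
\end{equation}
The coordinates used in \cite{J} refer to the basis $(I/(d-1),\one,e)$.

Given boxes $L_1,\dots,L_n$, join the east leg of each to the west leg of the next,
cyclically. Attaching an element of $Q_n$ to the south legs of this ring defines
the \emph{transfer matrix} $T(L_1,\dots,L_n):Q_n\to Q_n$.

For a planar binary rooted tree $t$ with $n$ leaves put $\mathcal H_t=Q_n$. Since
$Q_1=0$ we only consider $n\geq2$. When $t'$ is obtained from $t$ by doubling a
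leaf, $\iota_t^{t'}:\mathcal H_t\to\mathcal H_{t'}$ attaches $Y$ to the
corresponding boundary point. These maps generate the direct system of the
semicontinuous limit. Each leaf is named by a nonempty word on $\{0,1\}$, recording
the left ($0$) and right ($1$) turns on the way to it from the root.

\begin{definition}[\cite{J}]
Let a box $L_w$ be given for every nonempty word $w$, and put
$T_t=T(L_{w_1},\dots,L_{w_n})$ where $w_1,\dots,w_n$ are the leaves of $t$ in order.
The family $(T_t)$ is a \emph{scale invariant transfer matrix} if
$T_{t'}\iota_t^{t'}=\iota_t^{t'}T_t$ for all the maps $\iota_t^{t'}$.
The \emph{ABC equation} is $\DD(A,B)=\YY(C)$, where
\[
\DD(A,B)=\dia[0.55]{
\draw(-2.2,.4)node[left]{1}--(2.2,.4)node[right]{4};
\draw(-1,1.5)node[above]{2}--(-1,-.3)--(0,-1)--(1,-.3)--(1,1.5)node[above]{3};
\draw(0,-1)--(0,-1.6)node[below]{5};
\node[bx] at(-1,.4){$A$};\node[bx] at(1,.4){$B$};}
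\qquad\quad
\YY(C)=\dia[0.55]{
\draw(-1.5,-.4)node[left]{1}--(1.5,-.4)node[right]{4};
\draw(-1,1.5)node[above]{2}--(0,.7)--(1,1.5)node[above]{3};
\draw(0,.7)--(0,-1.6)node[below]{5};
\node[bx] at(0,-.4){$C$};}.
\]
\end{definition}

If $t'$ comes from doubling the leaf $w$, the diagrams of $T_{t'}\iota_t^{t'}$ and
$\iota_t^{t'}T_t$ differ only in that one contains $\DD(L_{w0},L_{w1})$ where the
other contains $\YY(L_w)$. So scale invariance holds as soon as
\begin{equation}\label{coherent}
\DD(L_{w0},L_{w1})=\YY(L_w)\quad\text{for all nonempty }w.
\end{equation}

\subsection{The ABC equation.}
Put
\[X=I+e=H+\one.\]
One should think of $X$ as a four-valent vertex: the relation $I=X-e$ then says that
an edge equals its contraction minus its deletion. A quarter turn fixes $X$ and
exchanges $\one$ with $e$. Attaching a vertex to two neighbouring legs of $X=I+e$
gives $d-1$ times a vertex. Doing the same to $H=X-\one$ shows that a triangle is
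$d-2$ times a vertex.

We also need a five-valent vertex. For a pair of neighbouring boundary points
$p\in\{12,23,34,45,51\}$, let $U_p\in Q_5$ consist of an arc joining that pair and a
vertex joining the other three points. By a \emph{fork} at $p$ we mean a trivalent
vertex joined to both points of $p$. For disjoint $p,p'$ let $\Gamma_{p,p'}$ be the
trivalent tree with forks at $p$ and $p'$.

\begin{lemma}\label{star}
The element $S=\Gamma_{p,p'}+U_p+U_{p'}$ does not depend on $p$ and $p'$. The diagram
made of $X$ with a fork at $p$ on one of its legs is equal to $S-U_p$.
\end{lemma}
\begin{proof}
Apply $X=I+e$ to the inner edge of $\Gamma_{p,p'}$ next to $p'$. This shows that
$\Gamma_{p,p'}+U_{p'}$ is $X$ with a fork at $p$. So $S$ is unchanged when $p'$ alone
is changed, and likewise for $p$. Such changes connect all five trees.
\end{proof}

\begin{proposition}\label{abc}
Let $A=X+a\one+be$ and $B=X+a'\one+b'e$. Then
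\begin{align*}
\DD(A,B)+\YY(ab'X+a\one+b'e)={}&\big[(1+a)(1+b')+d-3\big]S\\
&+\big[1+b(b'+d-1)\big]U_{12}+\big[1+a'(a+d-1)\big]U_{34}.
\end{align*}
\end{proposition}
\begin{proof}
We have $\YY(X)=S-U_{23}$, $\YY(\one)=U_{51}$ and $\YY(e)=U_{45}$. Here are the
values of $\DD$, with the left box indexing the rows:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
 &X&\one&e\\ \hline
X&(d-2)S+U_{12}+U_{34}&(d-1)U_{34}&S-U_{45}\\
\one&S-U_{51}&U_{34}&U_{23}\\
e&(d-1)U_{12}&0&U_{12}
\end{array}
\]
Every entry but the first is read directly from the picture, using the rules above.
For the first, note that $\DD(X-e,X-\one)=\DD(I,H)$ is a triangle with forks at $12$
and $34$, so it equals $(d-2)(S-U_{12}-U_{34})$. Adding
$\DD(e,X)+\DD(X,\one)-\DD(e,\one)$ gives the entry. Now collect terms. Those in
$U_{23}$, $U_{45}$ and $U_{51}$ cancel.
\end{proof}

\subsection{Existence.}
The three brackets in Proposition \ref{abc} suggest the following definition.

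\begin{definition}
A sequence $(a_k)_{k\in\mathbb Z}$ of nonzero complex numbers is \emph{admissible} if
for all $k$
\begin{equation}\label{rec}
a_k+a_{k+2}^{-1}=1-d,\qquad (1+a_k)(1+a_{k+1}^{-1})=3-d.
\end{equation}
For such a sequence put
\[R_k=X+a_k\one+a_{k-1}^{-1}e,\qquad A_k=a_k^{-1}R_k.\]
Let $h(w)$ be the number of $1$'s minus the number of $0$'s in $w$, and define nonzero
scalars by $\kappa_\emptyset=1$, $\kappa_{w0}=\kappa_w$ and $\kappa_{w1}=-a_{h(w)+1}$.
\end{definition}

\begin{proposition}\label{grow}
Choose an admissible sequence for each $i\in\{0,1\}$ and use it to define
$L_{iw}=\kappa_wA_{h(w)}$ for all words $w$. These boxes give a scale invariant
transfer matrix.
\end{proposition}
\begin{proof}
Take $A=R_{k-1}$ and $B=R_{k+1}$ in Proposition \ref{abc}, so that
$(a,b,a',b')=(a_{k-1},a_{k-2}^{-1},a_{k+1},a_k^{-1})$. All three brackets vanish by
\eqref{rec}, leaving
\begin{equation}\label{shift}
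\DD(R_{k-1},R_{k+1})=-\frac{a_{k-1}}{a_k}\,\YY(R_k).
\end{equation}
That is, $\DD(A_{k-1},-a_{k+1}A_{k+1})=\YY(A_k)$. Put $k=h(w)$ and multiply by
$\kappa_w$ to get \eqref{coherent} for the word $iw$.
\end{proof}

It remains to write down admissible sequences. Until subsection \ref{three} suppose
that $d=1+\omega+\omega^{-1}\neq3$. Put $q=-\omega^{-1}$, so $q+q^{-1}=1-d$, and define
\[
a(x)=\frac{x-q^2}{q(x-1)},\qquad b(x)=\frac1{a(x/q)}=\frac{q(x-q)}{x-q^3},\qquad
R(x)=X+a(x)\one+b(x)e.
\]
With $x=-z/\omega^2$, the box $A(z)=R(x)/a(x)$ has coordinates
\[
\Big(\frac{d-1}{a(x)},\,1,\,\frac{1+b(x)}{a(x)}\Big)=
\Big(-\frac{(1+\omega^2)(z+\omega^2)}{\omega^2(z+1)},\;1,\;
-\frac{(\omega-1)(z+\omega^2)}{\omega(\omega z-1)}\Big),
\]
so it is exactly the box $A(z)$ of \cite{J}.

\begin{theorem}\label{exist}
Suppose $d\neq3$ and let $z_0,z_1\in\mathbb C$ lie outside
$\{-(-\omega)^n:n\in\mathbb Z\}$, which is so in particular if $z_i\neq\pm\omega^n$ for
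all $n$. There is a scale invariant transfer matrix $T(z_0,z_1)$ with $L_0=A(z_0)$,
$L_1=A(z_1)$, and in general
\[L_{iw}=\kappa_w\,A\big((-\omega)^{-h(w)}z_i\big),\]
where $\kappa_w$ is formed from the sequence $a_k=a(-q^kz_i/\omega^2)$.
\end{theorem}
\begin{proof}
The hypothesis says that $-z_i/\omega^2\notin q^{\mathbb Z}$, so the $a_k$ are finite
and nonzero. They are admissible because
\begin{gather*}
a(x)+\frac1{a(q^2x)}=\frac{(x-q^2)+(q^2x-1)}{q(x-1)}=1-d,\\
\big(1+a(x)\big)\Big(1+\frac1{a(qx)}\Big)
=\frac{(1+q)(x-q)}{q(x-1)}\cdot\frac{(1+q)(x-1)}{x-q}=3-d.
\end{gather*}
Apply Proposition \ref{grow}.
\end{proof}

\subsection{Commutativity.}
\begin{lemma}\label{inv}
The quarter turn of $R(x)$ is $R(q^3/x)$, and
\[R(x)R(x^{-1})=a(x)a(x^{-1})\one.\]
\end{lemma}
\begin{proof}
The first assertion is the identity $b(x)=a(q^3/x)$. For the second write
$R=I+a\one+fe$, where $f=1+b=(1+q)(x-q^2)/(x-q^3)$, and let a tilde denote the
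substitution $x\mapsto x^{-1}$. By \eqref{mult},
\[
R\tilde R=a\tilde a\,\one+(d-1+a+\tilde a)\,I
+f\tilde f\,\big(d+a/f+\tilde a/\tilde f\big)\,e.
\]
Any function $g=(x-r)/(x-1)$ satisfies $g+\tilde g=1+r$. Taking $r=q^2$ and $r=q^3$ gives
\[
a+\tilde a=\frac{1+q^2}{q}=1-d,\qquad
\frac af+\frac{\tilde a}{\tilde f}=\frac{1+q^3}{q(1+q)}=-d.\qedhere
\]
\end{proof}

\begin{remark}
Jones says that a solution of the ABC equation \emph{scales} if its three boxes lie in
the domain of every integer power of the map $\alpha$ which inverts a box and gives it a
quarter turn. By Lemma \ref{inv}, $\alpha(R(x))$ is a nonzero multiple of $R(q^3x)$ for
$x\notin q^{\mathbb Z}$, including $x=0$. So $\alpha$ permutes the nonzero multiples of
the $R(q^kx)$, $k\in\mathbb Z$, and the solution
\[A(z),\qquad B(z)=A(z/\omega^2),\qquad
C(z)=\frac{z+\omega^4}{\omega(z+\omega^2)}\,A(-z/\omega)\]
given by \eqref{shift} scales for every $z$ allowed in Theorem \ref{exist}. This is
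\cite[Theorem 2.24]{J}. (In the display preceding that theorem, $C(\omega z)$ should
read $C(-\omega z)$.)
\end{remark}

The box $\hat R(x)=(x-1)(x-q^3)R(x)$ is a polynomial of degree two in $x$. At
$x=1$, $q^3$ and $q^2$ it is a multiple of $\one$, $e$ and $I$ respectively, the last
because $a(q^2)=f(q^2)=0$. Define an element of $Q_6$ by
\[
\Delta(x_1,x_2,x_3)=\dia[0.6]{
\draw(0,-1)--(-1,.6)--(1,.6)--cycle;
\draw(.8,-2)node[below]{1}--(0,-1)--(-.8,-2)node[below]{2};
\draw(-2.2,.6)node[left]{3}--(-1,.6)--(-1,1.7)node[above]{4};
\draw(1,1.7)node[above]{5}--(1,.6)--(2.2,.6)node[right]{6};
\node[bx] at(0,-1){$x_1$};\node[bx] at(-1,.6){$x_2$};\node[bx] at(1,.6){$x_3$};}
\]
where the corner labelled $x_j$ carries $\hat R(x_j)$, turned so that its west and north
legs go to the boundary points $2j-1$ and $2j$. The next statement is the Yang--Baxter
equation.

\begin{proposition}\label{ybe}
Suppose $d>3$ and $x_1x_2x_3=q^3$. Then $\Delta(x_1,x_2,x_3)$ is fixed by the half turn
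$\rho$.
\end{proposition}
\begin{proof}
Since $d>3$, the powers of $q$ are distinct. By continuity we may fix
$x_3\notin q^{\mathbb Z}$. With $x_2=q^3/(x_1x_3)$, the element
$x_1^2(\Delta-\rho\Delta)$ is a polynomial in $x_1$ of degree at most four. We claim that
for $x_1=1,q^3,q^2$ the triangle $\Delta$ is a multiple of, respectively,
\[
\dia[0.6]{
\draw(180:2)node[left]{3}--(0:2)node[right]{6};
\draw(240:2)node[below]{2}--(-.75,0)--(120:2)node[above]{4};
\draw(300:2)node[below]{1}--(.75,0)--(60:2)node[above]{5};
\node[bx] at(-.75,0){$x_2$};\node[bx] at(.75,0){$x_3$};}
\qquad
\dia[0.6]{
\draw(180:2)node[left]{3}--(0:2)node[right]{6};
\draw(240:2) to[out=60,in=120](300:2);
\draw(120:2) to[out=-60,in=-120](60:2);
\node[below] at(240:2){2};\node[below] at(300:2){1};
\node[above] at(120:2){4};\node[above] at(60:2){5};}
\qquad
\dia[0.6]{
\draw(180:2)node[left]{3}--(0:2)node[right]{6};
\draw(240:2)node[below]{2}--(0,-1.1)--(300:2)node[below]{1};
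\draw(120:2)node[above]{4}--(0,1.1)--(60:2)node[above]{5};
\draw(0,-1.1)--(0,1.1);
\node[bx] at(0,0){$qx_2$};}
\]
and that each of these is fixed by $\rho$.

\begin{enumerate}
\item If $x_1=1$ the bottom corner is $\one$, which gives the first picture. The half turn
carries each box to the place of the other, but a quarter turn out of position. Since
$x_3=q^3/x_2$, Lemma \ref{inv} says that nothing has changed.

\item If $x_1=q^3$ the bottom corner is $e$, so the other two boxes are multiplied together.
Since $x_2x_3=1$, Lemma \ref{inv} gives the second picture, which is symmetric.

\item If $x_1=q^2$ the bottom corner is $I$. In the upright position the left box is
$R(x_2)$ and the right box is $R(q^3/x_3)=R(q^2x_2)$, up to scalars. So $\Delta$ is a
multiple of $\DD(R(x_2),R(q^2x_2))$ with a fork on its bottom leg. By \eqref{shift} this is
a multiple of the third picture, with $R(qx_2)$ upright in the middle. It is symmetric
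because every box is fixed by a half turn.
\end{enumerate}

Rotation by a third of a turn permutes the corners and commutes with $\rho$, so the
polynomial also vanishes when $x_2=1,q^3,q^2$. As $x_3\notin q^{\mathbb Z}$, we have found
six distinct roots.
\end{proof}

\begin{theorem}\label{commute}
Suppose $d\neq3$. For any $c_1,\dots,c_n\in\mathbb C$ the operators
\[\tau(x)=T\big(R(c_1x),\dots,R(c_nx)\big)\]
commute with one another, for all $x$ at which they are defined. Consequently, for fixed
$z_0,z_1$ and each tree $t$, the operators $T(\lambda z_0,\lambda z_1)_t$ commute for all
$\lambda$ allowed by Theorem \ref{exist}. In particular the $T(z,z)_t$ commute.
\end{theorem}
\begin{proof}
First let $d>3$ and let $x,y$ and the $c_j$ be generic. The diagram of $\tau(x)\tau(y)$ has
two horizontal strings and $n$ columns, with $R(c_jx)$ above $R(c_jy)$. By Lemma \ref{inv},
$G=R(x/y)$ is invertible. Insert $G^{-1}G$ on the two horizontal strings between two columns,
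turned so that multiplication runs from left to right. The box $G$ and the column to its right
form a nonzero multiple of
\[\Delta\big(x/y,\;q^3/(c_jx),\;c_jy\big).\]
Here the upper box has parameter $q^3/(c_jx)$ because its outer legs are north and east. By
Proposition \ref{ybe} we may give this triangle a half turn, which moves $G$ past the column and
exchanges the two boxes in it. After $n$ such moves $G$ has gone round the ring and cancels
$G^{-1}$. What remains is $\tau(y)\tau(x)$.

Now fix trivalent graphs $\xi,\eta$ with $n$ boundary points. By subsection \ref{defs},
\begin{equation}\label{coef}
\big\langle(\tau(x)\tau(y)-\tau(y)\tau(x))\xi,\eta\big\rangle
\end{equation}
is a universal polynomial in $d$ and the coefficients of the boxes, hence a rational function of
$q,x,y$ and the $c_j$. It vanishes for all real $q<-1$ and generic values of the other variables,
so it vanishes identically. Positive definiteness gives the first assertion in general.

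Finally, by Theorem \ref{exist}, $T(\lambda z_0,\lambda z_1)_t$ is a scalar multiple of
$\tau(\lambda)$, where the leaf $iw$ has $c=-q^{h(w)}z_i/\omega^2$.
\end{proof}

\subsection{The case $d=3$.}\label{three}
Now the second equation in \eqref{rec} just asks that, of any two consecutive terms, one be $-1$.
This accounts for the pair of lines of solutions in \cite{J}. In the same coordinates as before
we parametrise the lines by
\[P(s)=\Big(\frac{2s}{1-s},\,1,\,0\Big),\qquad P'(s)=\Big(-2,\,1,\,\frac1{s-1}\Big).\]
The boxes called $A_1(s)$ and $A_2(s)$ in \cite[\S2.5]{J} are $P(3s-1)$ and $P'(3s-3)$, and those
called $B_i$ and $C_i$ there are multiples of these with $s$ translated. So the following contains
\cite[Theorem 2.29]{J}.

\begin{theorem}
Suppose $d=3$ and $s_0,s_1\in\mathbb C\setminus\mathbb Z$. For $i=0,1$ let $L_i$ be a multiple of
$P(s_i)$ or of $P'(s_i)$. Then $T(L_0,L_1)$ extends to a scale invariant transfer matrix. The
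extensions constructed for $T(P(s),P(s))$ commute as $s$ varies, and so do those for
$T(P'(s),P'(s))$.
\end{theorem}
\begin{proof}
For $s\notin\mathbb Z$ put
\[a_{2j}=-1+\frac1{s+j},\qquad a_{2j+1}=-1.\]
Since $a_{2j+2}^{-1}=-1-1/(s+j)$, this sequence is admissible, and hence so is its shift by one
place. Its boxes $A_0$ and $A_1$ are $P(s)$ and $P'(s)$. Proposition \ref{grow} gives the extensions,
after multiplying by a constant if necessary.

For commutativity put $q=-\exp(\varepsilon)$ and $x=\exp(2\varepsilon s)$. As $\varepsilon\downarrow0$
we have $d\downarrow3$ and $a(q^kx)\to a_k$, so $R(q^kx)\to R_k$ for each $k$. Take
$y=\exp(2\varepsilon s')$ and let the $c_j$ be the powers of $q$ prescribed by the leaves of $t$. The
polynomial \eqref{coef} vanishes for small $\varepsilon>0$ by Theorem \ref{commute}, and therefore
in the limit.
\end{proof}

\end{document}
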